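# Julia sets of quasiregular maps in every dimension: sharp size and equidistribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergweiler found the sharp logarithmic gauge for Julia sets of quasiregular maps of the 2-sphere whose degree exceeds the dilatation. We prove the corresponding theorem in every dimension, with no hypothesis on the branch set, and show that the exponent is sharp. We also show that the preimages of every non-exceptional point equidistribute exponentially fast. This proves Bergweiler's conjectures on capacity and backward orbits. The same method proves the Bergweiler–Nicks conjecture for maps of transcendental type.

## 1. Introduction

Let $n\ge2$. Let $M$ be $\mathbb R^n$ or a closed connected oriented Riemannian $n$-manifold, such as the round sphere $S^n$. Let $f:M\to M$ be a non-constant quasiregular map with inner dilatation $K_I(f)$. Put
$$O^+(U)=\bigcup_{k\ge1}f^k(U),\qquad O^-(\xi)=\bigcup_{k\ge0}f^{-k}(\xi).$$
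Following [B1, BN], the *Julia set* $J(f)$ consists of the points $x$ such that $M\setminus O^+(U)$ has conformal capacity zero for every neighbourhood $U$ of $x$. The *exceptional set* $E(f)$ consists of the points with finite backward orbit.

Let $\mathcal H_\beta$ be the Hausdorff measure with gauge $h_\beta(t)=(\log 1/t)^{-\beta}$, where $h_\beta(0)=0$. For $1<K<d$ put
$$\beta(n,d,K)=(n-1)\frac{\log d}{\log K}>n-1 .$$

### Previous results

To my knowledge, the best earlier results are the following.

* **The 2-sphere.** Let $f:S^2\to S^2$ have degree $d>K=K_I(f)$, and let $\beta=\beta(2,d,K)$. Bergweiler [B2] proved that $J(f)$, and $\overline{O^-(\xi)}$ for $\xi\notin E(f)$, have positive $\mathcal H_\beta$-measure. He showed that the exponent is sharp when $d$ is a power of $2$. The lower bound uses the Riemann–Hurwitz formula and the finiteness of the branch set, which are special to the plane.
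* **Higher-dimensional spheres.** For $n\ge3$ the analogous bound for $J(f)$ was known when $J(f)$ misses the branch set [B1]. Positive Hausdorff dimension was known for Lipschitz maps [B1] and for uniformly quasiregular maps [FN]. Bergweiler [B1, §1] conjectured that $d>K_I(f)$ alone implies that $J(f)$ has positive capacity and that $J(f)\subset\overline{O^-(\xi)}$ for all $\xi\notin E(f)$.
* **Equidistribution.** For uniformly quasiregular maps of closed manifolds, Okuyama and Pankka [OP] constructed an equilibrium measure. They proved equidistribution of the preimages of all points outside a set of Hausdorff dimension at most $n-1$. Sobolev estimates for the transfer operator of such maps are also studied by Fletcher and Krishtal [FK].
* **Transcendental type.** This means that $M=\mathbb R^n$ and $|f(x)|$ does not tend to $\infty$ with $|x|$. Bergweiler and Nicks [BN] conjectured statements (a)–(c) of Theorem D below. They proved them for $n=2$, for locally Lipschitz maps, for maps of bounded local index, and for maps without the "pits effect". Under a growth condition, $\dim J(f)\ge1$ by [BT].

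### New results

**Theorem A.** *Let $f:S^n\to S^n$ be quasiregular of degree $d$, with $K_I(f)\le K$ and $1<K<d$. Put $\beta=\beta(n,d,K)$. If $U$ is open and meets $J(f)$, then*
$$\mathcal H_\beta(J(f)\cap U)>0,$$
*and each compact subset of $S^n\setminus E(f)$ lies in $f^k(U)$ for all large $k$. For $\xi\notin E(f)$ we have $J(f)\subset\overline{O^-(\xi)}$, with equality if $\xi\in J(f)$. In particular, $J(f)$ and $\overline{O^-(\xi)}$ have positive $\mathcal H_\beta$-measure and positive capacity.*

**Theorem B.** *Let $d\ge2$ be an integer. Suppose that $n=2$ and $1<K<d$, or that $n\ge3$ and $2<K<d$. Then there is a quasiregular map $f:S^n\to S^n$ of degree $d$ with $K_I(f)=K$ and*
$$0<\mathcal H_{\beta(n,d,K)}(J(f))<\infty .$$

Martio conjectured that $K_I\ge2$ for branched quasiregular maps in dimension $n\ge3$. If so, Theorem B omits only the endpoint $K=2$.

For closed $M$ and $d=\deg f$, let $i(x,f)$ denote the local index and put
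$$\Lambda\varphi(y)=\frac1d\sum_{f(x)=y}i(x,f)\varphi(x).$$
Thus $\Lambda^k\varphi(\xi)$ is the mean of $\varphi$ over $f^{-k}(\xi)$, counted with multiplicity.

**Theorem C.** *Let $M$ be closed and $d=\deg f>K_I(f)$. Then $E(f)$ is finite, and there is a non-atomic probability measure $\mu$ with support $J(f)$ and the following property. For each compact $Y\subset M\setminus E(f)$ there are $C>0$ and $\lambda\in(0,1)$ such that*
$$\Big|\Lambda^k\varphi(\xi)-\int\varphi\,d\mu\Big|\le C\lambda^k\|\varphi\|_{C^1}\qquad(\xi\in Y,\ k\ge0,\ \varphi\in C^1(M)).\tag{1}$$
*Estimate (1) also holds if merely $K_I(f^q)<d^q$ for some $q$, with $\mu$ the measure of $f^q$. This covers all uniformly quasiregular maps of degree at least $2$.*

So the preimages of $\xi$ equidistribute to $\mu$ if and only if $\xi\notin E(f)$. The exceptional set of Okuyama and Pankka is therefore finite.

**Theorem D.** *Let $f:\mathbb R^n\to\mathbb R^n$ be quasiregular of transcendental type. Let $\xi\notin E(f)$ and let $U$ be an open set meeting $J(f)$. Then*

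* (a) *$J(f)\subset\overline{O^-(\xi)}$, with equality if $\xi\in J(f)$;*
* (b) *$\mathbb R^n\setminus O^+(U)\subset E(f)$;*
* (c) *$J(f)$ is perfect, and $J(f^p)=J(f)$ for all $p\ge1$;*
* (d) *$\mathcal H_\beta(J(f)\cap U)=\infty$ for every $\beta>0$, and $J(f)$ has positive capacity.*

The main idea is as follows. If $f$ takes some value $m$ times on a small set, then pulling back a measure may put $m$ times as much mass there as in the injective case. We show that on the same set the Hölder exponent of $f$ improves by the factor $m^{1/(n-1)}$. Since $\beta>n-1$, the gain outweighs the loss, and no information about the branch set is needed.

## 2. A Schwarz lemma with multiplicity

We write $|x-y|$ for distance, and put $B(r)=B(0,r)\subset\mathbb R^n$ and $\mathbb B=B(1)$. For a non-constant quasiregular map $g$ put
$$N_g(A,y)=\sum_{x\in A\cap g^{-1}(y)}i(x,g),\qquad N_g(A)=\sup_yN_g(A,y).$$
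We omit the subscript when $g=f$. Given $K$, put
$$\alpha_m=(m/K)^{1/(n-1)}.$$

We use the following standard facts. In (F2)–(F6) all sets and maps are Euclidean.

**(F1)** [R, §I.4] The map $g$ is open and discrete, and the local index is multiplicative under composition. Each $x$ has a neighbourhood $U$ with $N_g(U)=i(x,g)$. Hence the index is upper semicontinuous and $N_g$ is finite on compact sets. If $D$ is open and relatively compact in the domain of $g$, then $N_g(D,\cdot)$ is constant on connected sets disjoint from $g(\partial D)$.

**(F2)** [R, Theorem II.2.4] For a path family $\Gamma$ in the domain $G$ of $g$, we have $\operatorname{mod}\Gamma\le K_O(g)N_g(G)\operatorname{mod}g\Gamma$. Also $K_O(g)\le K_I(g)^{n-1}$.

**(F3)** [V, 7.5 and 10.12] The paths crossing the shell $\{a<|x-z|<b\}$ have modulus $\omega_{n-1}(\log b/a)^{1-n}$, which also equals $\operatorname{cap}(B(b),\overline B(a))$. If two disjoint sets both meet every sphere $\{|x-z|=\tau\}$ with $a<\tau<b$, then the paths joining them in the shell have modulus at least $c_n\log(b/a)$.

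**(F4)** [R, Theorem II.10.11] If $F\subset G$ is compact and $N_g(F,y)\ge m$ for all $y\in g(F)$, then
$$\operatorname{cap}(g(G),g(F))\le \frac{K_I(g)}m\operatorname{cap}(G,F).$$

**(F5)** [R, §III.1] If $g:\mathbb B\to\mathbb B$, $g(0)=0$ and $K_I(g)\le K$, then $|g(x)|\le b_n|x|^{\alpha_1}$, where $b_n$ depends only on $n$.

**(F6)** [W] A compact set of positive $\mathcal H_\beta$-measure, where $\beta>n-1$, has positive capacity.

Part (c) of the next lemma extends Martio's estimate at a point of index $m$ [R, Theorem III.4.7]; see [B1] for a uniform version of that estimate. The difference is that here the $m$ preimages need not coincide.

**Lemma 1.** *Let $g:\mathbb B\to\mathbb B$ be non-constant and quasiregular, with $g(0)=0$, $K_I(g)\le K$ and $N_g(\mathbb B)\le N_0$. Put $s(r)=\max_{|x|\le r}|g(x)|$ for $0<r<1$. There are $Q,L>2$, depending only on $n,K,N_0$, with the following properties.*

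* (a) *$s(2r)\le Qs(r)$ for $r\le1/4$.*
* (b) *If $Lr<1$, the component $D_r$ of $\{|g|<2s(r)\}$ containing $\overline B(r)$ lies in $B(Lr)$.*
* (c) *If $1\le m\le N_g(\overline B(r))$, then $s(r)\le(Lr)^{\alpha_m}$.*

*Proof.* Suppose that a shell $\{t<|x-z|<2t\}$ lies in $\mathbb B$, and that each of its concentric spheres meets both $\{|g|\le a\}$ and $\{|g|\ge b\}$, where $a,b>0$. If $b>a$, then (F2) and (F3) give
$$c_n\log2\le K^{n-1}N_0\,\omega_{n-1}(\log b/a)^{1-n}.$$
So in all cases
$$b\le Qa,\qquad Q=Q(n,K,N_0)>2.\tag{2}$$

(a) Choose $z$ with $|z|=2r$ and $|g(z)|=s(2r)$, and take $t=r$. Each sphere of the shell meets $\overline B(r)$. By the maximum principle it also meets $\{|g|\ge s(2r)\}$. Now apply (2).

(b) Choose $L>2$ with $2Qb_n(2/L)^{\alpha_1}<1$, and put $t=Lr/2$. If $D_r\not\subset B(Lr)$, then $D_r$ meets every sphere $\{|x|=\tau\}$ with $t<\tau<2t$. These spheres also meet $\{|g|\ge s(t)\}$, so $s(t)\le2Qs(r)$ by (2). On the other hand, (F5) applied to $g(tx)/s(t)$ gives $s(r)\le b_n(2/L)^{\alpha_1}s(t)$. This contradicts the choice of $L$.

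(c) We may assume $Lr<1$. Write $s=s(r)$. By (b), $D_r$ is relatively compact in $\mathbb B$, and $|g|=2s$ on $\partial D_r$. Thus $N_g(D_r,\cdot)$ is constant on $B(2s)$. This constant is at least $m$, because some point of $\overline B(s)$ has at least $m$ preimages in $\overline B(r)$, counted with multiplicity.

The compact set $F=D_r\cap\{|g|\le s\}$ therefore satisfies $g(F)=\overline B(s)$ and the hypothesis of (F4). Hence
$$\operatorname{cap}(\mathbb B,\overline B(s))\le\operatorname{cap}(g(\mathbb B),g(F))\le\frac Km\operatorname{cap}(\mathbb B,\overline B(Lr)).$$
By (F3) this says $\log(1/s)\ge\alpha_m\log(1/(Lr))$. ∎

We return to $f:M\to M$. Call $K>1$ *admissible* if $K>K_I(f)$, or if $K=K_I(f)$ and $M$ is $S^n$ or $\mathbb R^n$.

**Lemma 2.** *Let $K$ be admissible.*

* (a) *For compact $X\subset M$ there are $C_0\ge1$ and $\delta_0>0$ such that*
$$\operatorname{diam}f(A)\le C_0(\operatorname{diam}A)^{\alpha_m}$$
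*whenever $A\subset X$, $\operatorname{diam}A\le\delta_0$ and $1\le m\le N(A)$.*
* (b) *If $M$ is closed, there are $C$ and $\gamma\in(0,1)$ such that $\operatorname{diam}A\le C(\operatorname{diam}f(A))^\gamma$ for all connected $A\subset M$.*

*Proof.* Choose small $\rho,\rho'>0$ with $f(B(x,\rho))\subset B(f(x),\rho')$ for all $x\in X$. Identify both balls with $\mathbb B$ by oriented charts sending the centre to $0$. On $\mathbb R^n$ use similarities, on $S^n$ rescaled stereographic projections, and otherwise rescaled normal coordinates.

These charts are bi-Lipschitz, uniformly in $x$. In the first two cases they are conformal. In the third their dilatations are as close to $1$ as we wish. So $f$ is represented by maps $g_x$ satisfying the hypotheses of Lemma 1, with the given $K$ and a common $N_0$. Write $s_x$ for the corresponding functions $s$.

(a) Take $x\in A$. In the chart, $A\subset\overline B(C\operatorname{diam}A)$. Apply Lemma 1(c), noting that $m\le N_0$.

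(b) Take $X=M$. Since $f$ is not constant on any ball, compactness gives $\inf_xs_x(1/2)>0$. By Lemma 1(a), $s_x(r)\ge cr^{1/\gamma}$ for $r\le1/2$, where $1/\gamma=\log_2Q$ and $c>0$ is independent of $x$.

Let $\sigma=\operatorname{diam}f(A)$. By discreteness of $f$ and compactness of $M$, we may assume that $\sigma$ is positive and small. Take $x\in A$ and $r=C'\sigma^\gamma$, with the constant $C'$ so large that $f(A)\subset\overline B(s_x(r))$ in the target chart. Then the connected set $A$ misses $\partial D_r$. So $A\subset D_r\subset B(Lr)$ in the source chart. ∎

## 3. The mass estimate

In this section $K$ is admissible, $d>K$ is any integer, and $\beta=\beta(n,d,K)$. Note that $\alpha_1^\beta=1/d$. A *$d$-fold cycle* is a periodic orbit on which $i(\cdot,f)\ge d$.

**Lemma 3.** *Let $X\subset M$ be compact.*

* (a) *There is $\rho>0$ such that $|f(z)-f(x)|\le\frac12|z-x|$ whenever $x\in X$, $i(x,f)\ge d$ and $|z-x|\le\rho$. In particular, for small $\varepsilon$, the $\varepsilon$-neighbourhood of a $d$-fold cycle is mapped into itself.*
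* (b) *Suppose $X$ contains no $d$-fold cycle. Then there are $p\in\mathbb N$ and $\delta_1>0$ such that no sets $A_0,\dots,A_{p-1}\subset X$ satisfy, for all relevant $j$,*
$$A_{j+1}\subset f(A_j),\qquad\operatorname{diam}A_j\le\delta_1,\qquad N(A_j)\ge d.$$

*Proof.* (a) Apply Lemma 2(a), on a compact neighbourhood of $X$, to $A=\{x,z\}$ and $m=d$. Since $\alpha_d>1$, the claim follows.

(b) Otherwise such sets exist for every $p$ with $\delta_1=1/p$. Choose $x_p$ with $f^j(x_p)\in A_j$ for all $j<p$. Let $x$ be a limit point of $(x_p)$ and put $y_j=f^j(x)$. Then $y_j\in X$, and every neighbourhood $U$ of $y_j$ has $N(U)\ge d$. So $i(y_j,f)\ge d$ for all $j$.

Choose $a\ge0$ and $q\ge1$ with $|y_a-y_{a+q}|\le\rho$. By (a), $|y_{a+j}-y_{a+q+j}|\le2^{-j}\rho$ for all $j\geq 0$. Thus $(y_{a+lq})_l$ converges to a fixed point of $f^q$. By upper semicontinuity of the index, its orbit is a $d$-fold cycle in $X$, a contradiction. ∎

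Suppose now that $X$ is a non-empty compact set with
$$N(X,y)\ge d\quad\text{for all }y\in X.\tag{3}$$
For each $y\in X$ fix a list of $d$ preimages in $X$, in which each point $x$ occurs at most $i(x,f)$ times. For $\xi\in X$ let $\nu_0^\xi$ be the unit mass at $\xi$. Obtain $\nu_{k+1}^\xi$ from $\nu_k^\xi$ by dividing the mass at each $y$ equally among the entries of its list.

**Proposition 4.** *Suppose that $X$ satisfies (3) and contains no $d$-fold cycle. Then there are $C$ and $\theta\in(0,1)$ such that*
$$\nu_k^\xi(A)\le C\big(h_\beta(\operatorname{diam}A)+\theta^k\big)\tag{4}$$
*for all $\xi\in X$, $k\ge0$ and $A\subset M$ with $\operatorname{diam}A\le1/2$. Every weak limit $\nu$ of $(\nu_k^\xi)_k$ satisfies $\nu\le C\mathcal H_\beta$. In particular, $\mathcal H_\beta(X)>0$.*

*Proof.* Let $C_0,\delta_0,p,\delta_1$ be as in Lemmas 2 and 3. Choose $R>\max\{1,\operatorname{diam}X,\operatorname{diam}f(X)\}$ with $R^{1-\alpha_1}\ge C_0$. Put
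$$H(r)=h_\beta(r/R),\qquad m(A)=\min\{N(A),d\}.$$
We claim that there is a positive $\delta\le\min\{\delta_0,\delta_1,1\}$ such that
$$\frac{m(A)}d\,H(\operatorname{diam}f(A))\le H(\operatorname{diam}A)\tag{5}$$
for all non-empty $A\subset X$ with $\operatorname{diam}A\le\delta$.

Write $m=m(A)$, $r=\operatorname{diam}A$ and $r'=\operatorname{diam}f(A)$. We may assume $r'>0$. Since $\alpha_1^\beta=1/d$, inequality (5) is equivalent to
$$\log(R/r')\ge m^{1/\beta}\alpha_1\log(R/r).$$
Lemma 2(a) gives
$$\log(R/r')\ge m^{1/(n-1)}\alpha_1\log(R/r)+(1-\alpha_m)\log R-\log C_0 .$$
For $m=1$ this suffices, by the choice of $R$. For $2\le m\le d$ we have $m^{1/(n-1)}>m^{1/\beta}$, so it suffices once $r$ is small enough. This proves (5).

By construction,
$$\nu_{k+1}^\xi(A)\le\frac{m(A)}d\,\nu_k^\xi(f(A)\cap X)\qquad(A\subset X).$$
Given $A$ as in (4), put $A_0=A\cap X$ and $A_{j+1}=f(A_j)\cap X$. If some $A_j$ with $j\le k$ is empty, then $\nu_k^\xi(A)=0$. Otherwise we use
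$$\nu_k^\xi(A)\le\prod_{j<l}\frac{m(A_j)}d\qquad(0\le l\le k).\tag{6}$$

Suppose first that $\operatorname{diam}A_l>\delta$ for some $l\le k$, and take the least such $l$. Applying (5) to $A_{l-1},\dots,A_0$ in turn gives
$$H(\delta)\prod_{j<l}\frac{m(A_j)}d\le H(\operatorname{diam}A_0)\le h_\beta(\operatorname{diam}A).$$
Together with (6), this gives (4).

If there is no such $l$, Lemma 3(b) shows that among any $p$ consecutive indices $j<k$ there is one with $m(A_j)\le d-1$. Then (6) gives $\nu_k^\xi(A)\le(1-1/d)^{\lfloor k/p\rfloor}$, and (4) holds again.

Finally, apply (4) to small open neighbourhoods of a Borel set $A$ with $\operatorname{diam}A<1/2$, and pass to the limit. This gives $\nu(A)\le Ch_\beta(\operatorname{diam}A)$. Summing over covers gives $\nu\le C\mathcal H_\beta$. ∎

## 4. Proofs of Theorems C and A

Let $M$ be closed and $d=\deg f$. Fix an admissible $K<d$ and put $\beta=\beta(n,d,K)$. We combine (4) with two estimates for $\Lambda^l\varphi$. Smoothing at a doubly exponentially small scale is an idea used for holomorphic maps by Dinh and Sibony [DS].

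### The exceptional set

Suppose $S=O^-(x)$ is finite. Since $f$ is surjective and $f^{-1}(S)\subset S$, we have $f^{-1}(S)=S$, and each point of $S$ has exactly one preimage. So $S$ is a $d$-fold cycle. Conversely, a $d$-fold cycle equals its own preimage. Hence $E(f)$ is the union of the $d$-fold cycles. This argument does not use the bound on the dilatation.

By Lemma 3(a) with $X=M$, two points of $E(f)$ at distance at most $\rho$ have asymptotic orbits. Being periodic, they coincide. So $E(f)$ is finite.

Given a compact $Y\subset M\setminus E(f)$, let $X\supset Y$ be the complement of a small open $\varepsilon$-neighbourhood of $E(f)$. Then $f^{-1}(X)\subset X$ by Lemma 3(a), and $X$ contains no $d$-fold cycle. So Proposition 4 applies, the lists are full fibres, and
$$\int\varphi\,d\nu_k^\xi=\Lambda^k\varphi(\xi)\qquad(\xi\in X).$$

### Energy and continuity

Let $\varphi$ be smooth. Then $\Lambda^l\varphi$ is continuous and belongs to $W^{1,n}(M)$; see [HKM, Lemmas 14.30 and 14.31] and [OP, §2]. As in [OP], we estimate its gradient using inverse branches.

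The image of the branch set of $f^l$ is a closed null set [R, Theorem II.7.4]. Off this set, $f^l$ has $d^l$ local inverses $g_j$, and $|Dg_j|^n\le K^l\det Dg_j$ almost everywhere. By convexity,
$$|\nabla\Lambda^l\varphi|^n\le (K/d)^{l}\sum_j(|\nabla\varphi|^n\circ g_j)\det Dg_j .$$
A change of variables gives
$$\|\nabla\Lambda^l\varphi\|_n\le(K/d)^{l/n}\|\nabla\varphi\|_n.\tag{7}$$

Next let $y\ne y'$. By (F1), each component of $f^{-1}(B(y,2|y-y'|))$ contains equally many preimages of $y$ and of $y'$, counted with multiplicity. By Lemma 2(b), the two fibres can therefore be paired so that paired points are within distance $C_1|y-y'|^\gamma$, where $C_1\ge1$. By iteration, the fibres of $f^l$ can be paired within distance $C_1^{1/(1-\gamma)}|y-y'|^{\gamma^l}$. Thus
$$|\Lambda^l\varphi(y)-\Lambda^l\varphi(y')|\le C\|\varphi\|_{C^1}|y-y'|^{\gamma^l},\tag{8}$$
with $C$ independent of $l$.

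### A Sobolev estimate

Fix $r_0\le1/4$ smaller than the injectivity radius, and put $r_j=2^{-j}r_0$. Let $u_j(x)$ be the mean of a function $u$ over $B(x,r_j)$, and let $\bar u$ be its mean over $M$. The next lemma is an elementary truncated form of Wolff's inequality [HW].

**Lemma 5.** *Let $\nu$ be a probability measure with $\nu(B(x,r_j))\le a(1+j)^{-\beta}$ for all $x\in M$ and $0\le j\le t$. Then*
$$\Big|\int u_t\,d\nu-\bar u\Big|\le C\|\nabla u\|_n\qquad(u\in W^{1,n}(M)),$$
*where $C$ depends only on $M$, $r_0$, $a$ and $\beta$.*

*Proof.* The Poincaré inequality gives $|u_0-\bar u|\le C\|\nabla u\|_n$ and
$$|u_{j+1}(x)-u_j(x)|\le C2^{j(n-1)}\int_{B(x,r_j)}|\nabla u|.$$
Put $v_j(z)=2^{j(n-1)}\nu(B(z,r_j))$ and $V_j=v_0+\dots+v_j$. By Fubini's theorem and Hölder's inequality, it suffices to bound $\int V_t^{n/(n-1)}$, where the integral is with respect to volume.

For $j\le t$ we have $\int v_j\le C2^{-j}$ and $V_j\le C2^{j(n-1)}(1+j)^{-\beta}$. Telescoping and using the mean value theorem,
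$$\int V_t^{n/(n-1)}\le\frac n{n-1}\sum_{j\le t}\int v_jV_j^{1/(n-1)}\le C\sum_{j\ge0}(1+j)^{-\beta/(n-1)}.$$
The series converges because $\beta>n-1$. ∎

### Proof of (1)

By density we may take $\varphi$ smooth, with $\|\varphi\|_{C^1}\le1$. Choose $b\in\mathbb N$ with $\theta^b\le(\gamma/2)^\beta$. For $l\ge0$ put
$$u=\Lambda^l\varphi,\qquad c_l=\bar u,\qquad t=\lceil(2/\gamma)^l\rceil .$$
By (8), $|u-u_t|\le C2^{-2^l}$.

If $k\ge bl$, then $\theta^k\le3^\beta(1+t)^{-\beta}$. By (4), the measure $\nu_k^\xi$ then satisfies the hypothesis of Lemma 5, with $a$ independent of $k$, $l$ and $\xi\in X$. Since $\int u\,d\nu_k^\xi=\Lambda^{k+l}\varphi(\xi)$, Lemma 5 and (7) give
$$|\Lambda^{k}\varphi(\xi)-c_l|\le C\tau^l\qquad(\xi\in X,\ k\ge(b+1)l),\tag{9}$$
where $\tau=\max\{1/2,(K/d)^{1/n}\}<1$.

It follows that $|c_{l'}-c_l|\le2C\tau^l$ for $l'\ge l$. Each functional $\varphi\mapsto c_l$ is a probability measure independent of $X$. These measures therefore converge weakly to a probability measure $\mu$. Taking $l=\lfloor k/(b+1)\rfloor$ in (9) proves (1).

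Since $\nu_k^\xi\to\mu$, the measure $\mu$ is supported in $X$, and $\int\Lambda\varphi\,d\mu=\int\varphi\,d\mu$. Proposition 4 gives
$$\mu\le C\mathcal H_\beta.\tag{10}$$
In particular $\mu$ has no atoms.

### The support of $\mu$

Let $S=\operatorname{supp}\mu$. By (10) and (F6), $S$ has positive capacity. Suppose $f(x)\in S$, and let $\varphi\ge0$ be smooth with $\varphi(x)>0$. Then $\Lambda\varphi(f(x))>0$, so $\int\varphi\,d\mu=\int\Lambda\varphi\,d\mu>0$. Hence $f^{-1}(S)\subset S$. The open set $M\setminus S$ is thus mapped into itself, which gives $J(f)\subset S$.

Conversely, let $U$ be an open set meeting $S$. Choose a smooth $\varphi\ge0$ supported in $U$ with $\int\varphi\,d\mu>0$. For any compact $Y\subset M\setminus E(f)$, estimate (1) gives $\Lambda^k\varphi>0$ on $Y$ for large $k$. Hence
$$Y\subset f^k(U)\quad\text{for all large }k.\tag{11}$$
So $M\setminus O^+(U)$ lies in the finite set $E(f)$. This gives $S\subset J(f)$.

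### Iterates

Suppose only that $K_I(f^q)<d^q$. Since fibres are finite, $E(f^q)=E(f)$. This set is a union of cycles of $f$, so the compact set $Y'=\bigcup_{0\le j<q}f^{-j}(Y)$ misses it. For $\xi\in Y$ and $0\le j<q$, the number $\Lambda^{qk+j}\varphi(\xi)$ is an average of values of $\Lambda^{qk}\varphi$ on $Y'$. Hence (1) for $f^q$ and $Y'$ implies (1) for $f$ and $Y$. This completes the proof of Theorem C. ∎

### Proof of Theorem A

On $S^n$ the given $K$ is admissible. Since $J(f)=\operatorname{supp}\mu$, inequality (10) gives
$$\mathcal H_\beta(J(f)\cap U)\ge\mu(U)/C>0.$$
The covering statement is (11). With $Y=\{\xi\}$ it gives $J(f)\subset\overline{O^-(\xi)}$ for $\xi\notin E(f)$. The set $J(f)$ is closed, backward invariant and disjoint from $E(f)$, so equality holds for $\xi\in J(f)$. The statement on capacity follows from (F6). ∎

## 5. Proof of Theorem B

By Theorem A, only the finiteness of the measure needs proof. We first build a map with conformal inverse branches on a ball, in the spirit of [IM]. We then insert nested radial stretchings, as in [B2]. All Möbius maps below preserve orientation.

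**Step 1: degree two.** We find a quasiregular map $w:S^n\to S^n$ of degree $2$, with $K_I(w)\le K$, which maps each of two disjoint closed balls onto the same ball by a Möbius map.

For $n=2$, start with $z^2-1$. Near $\pm1$ it equals $\pm2\zeta+\zeta^2$, where $\zeta=z\mp1$. Replace it there by $\pm2\zeta+\eta(|\zeta|/\varepsilon)\zeta^2$, where $\eta$ is smooth, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. The dilatation is $1+O(\varepsilon)$, and the two discs $|\zeta|\le\varepsilon$ are as required.

For $n\ge3$, use cylindrical coordinates and put $w(r,\vartheta,z)=(r,\psi(\vartheta),z)$ and $w(\infty)=\infty$. Here $\psi$ is continuous, $\psi(\vartheta+\pi)=\psi(\vartheta)+2\pi$, $\psi(\vartheta)=\vartheta$ on $[0,\varepsilon]$, and $\psi$ is affine on $[\varepsilon,\pi]$. The singular values of $Dw$ are $1,\dots,1,\psi'$. So $K_I(w)=(2\pi-\varepsilon)/(\pi-\varepsilon)\le K$ for small $\varepsilon$. Take a ball in the wedge $0<\vartheta<\varepsilon$ and its rotation by $\pi$.

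**Step 2: degree $d$.** After composing with a Möbius map, $w$ is the identity on the first ball. By Möbius conjugation we obtain, for any closed ball $B$, a map $w_B$ of degree $2$ which is the identity outside $B$. It maps a closed ball in the interior of $B$ onto $\overline{S^n\setminus B}$ by a Möbius map.

Take $d-1$ disjoint closed balls $B$. Let $g=w_B$ on each of them, and let $g$ be the identity elsewhere. Then $g$ is quasiregular with $K_I(g)\le K$. If $D$ is a closed ball disjoint from these balls, then $g^{-1}(D)$ consists of $d$ disjoint closed balls $D_1,\dots,D_d$, each mapped onto $D$ by a Möbius map. So $\deg g=d$.

Composing $g$ with Möbius maps on both sides, we arrange that $D=\overline{\mathbb B}$ and that all $D_j$ lie in $B(1/e)$. Let $T_j:D\to D_j$ be the inverse branches.

**Step 3: stretching.** Put $\alpha=\alpha_1<1$ and $\lambda_k=\exp(1-\alpha^{-k})$, so that $\lambda_0=1$. For $k\ge1$ define $R_k:D\to D$ by
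$$R_k(x)=\begin{cases}x|x|^{\alpha-1},&\lambda_k/e\le|x|\le1,\\ (\lambda_{k-1}/\lambda_k)\,x,&|x|\le\lambda_k/e.\end{cases}$$
This is a homeomorphism which fixes $\partial D$ pointwise, and $K_I(R_k)=\alpha^{1-n}=K$.

For a word $u$ in the letters $1,\dots,d$, let $|u|$ be its length and let $\sigma u$ be $u$ with its first letter deleted. Define
$$P_\emptyset=\mathrm{id},\qquad P_{uj}=P_u\circ(\lambda_{|u|}T_j),\qquad D_u=P_u(D).$$
The balls $D_{u1},\dots,D_{ud}$ are disjoint and lie in the interior of $D_u$. If $A$ is a common Lipschitz constant of the $T_j$ on $D$, then
$$\operatorname{diam}D_u\le2A^k\lambda_{k-1}=\exp\big(-(1+o(1))\alpha^{1-k}\big)\qquad(|u|=k\to\infty).\tag{12}$$
Put $Z_k=\bigcup_{|u|=k}D_u$ and $Z=\bigcap_kZ_k$. With $\beta=\beta(n,d,K)$ we have $\alpha^\beta=1/d$. So (12) gives
$$\mathcal H_\beta(Z)\le\lim_{k\to\infty}d^k\alpha^{(k-1)\beta}=d .$$

Let $f_1=g$. Obtain $f_{k+1}$ from $f_k$ by redefining it as $P_{\sigma u}\circ R_k\circ P_u^{-1}$ on each $D_u$ with $|u|=k$. Since $R_k\circ(\lambda_kT_j)=\lambda_{k-1}T_j$ on $D$, induction shows that
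$$f_k=P_{\sigma u}\circ P_u^{-1}\quad\text{on }D_u,\qquad|u|=k.$$
Thus each modification preserves the boundary values on $\partial D_u$ and the image $D_{\sigma u}$. So every $f_k$ is quasiregular of degree $d$, maps each $D_j$ homeomorphically onto $D$, and satisfies $K_I(f_k)\le K$.

By (12), the $f_k$ converge uniformly to a map $f$ of degree $d$. It is quasiregular by [R, Theorem VI.8.6]. Outside $Z_k$ we have $f=f_k$, and $Z$ has volume zero. Hence $K_I(f)\le K$, with equality because of the stretching shells.

Finally, $f(S^n\setminus Z_k)\subset S^n\setminus Z_{k-1}\subset S^n\setminus Z_k$. Since $Z_k$ has positive capacity, $J(f)\subset Z_k$ for every $k$. Therefore $\mathcal H_\beta(J(f))\le d$. ∎

## 6. Proof of Theorem D

Fix $K>K_I(f)$. We use the following known facts.

**(T1)** All but finitely many points have infinitely many preimages; this is Rickman's theorem. In particular, $E(f)$ is finite and all iterates of $f$ are of transcendental type. Moreover, $(\log\max_{|x|=r}|f(x)|)/\log r\to\infty$ as $r\to\infty$. See [BN, §2].

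**(T2)** [Mi, Theorem 5] There is $q=q(n,K)$ with the following property. A family of quasiregular maps from a domain to $S^n$ with $K_I\le K$ is normal if each member omits $q+1$ points whose mutual distances are at least a fixed positive number.

**(T3)** [HKM, Theorems 6.2 and 14.39] If $g:G\to\mathbb R^n$ is quasiregular on a domain $G$, with $K_I(g)\le K$ and $|g|>1$, then $\log|g|$ satisfies Harnack's inequality on each compact subset of $G$, with a constant independent of $g$.

**(T4)** [BN, §1] The set $J(f)$ is closed, completely invariant and infinite.

**Proposition 6.** *If $\xi\notin E(f)$, then $\mathcal H_\beta(\overline{O^-(\xi)})>0$ for every $\beta>0$.*

*Proof.* The infinite set $O^-(\xi)$ contains at most one cycle and only finitely many exceptional points. Replacing $\xi$ by another point of this set, we may assume that $\xi$ is not periodic.

Put $F=\overline{O^-(\xi)}$. This set is infinite, and $f^{-1}(F)\subset F$ because $f$ is open. Let $d>K$ be an integer. By Lemma 3(a), each $d$-fold cycle has a forward invariant neighbourhood not containing $\xi$. So $F$ contains no $d$-fold cycle.

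We shall find a compact set $Z$ meeting $F$ such that $N(Z,y)\ge d$ for all $y\in Z$. Proposition 4 then applies to $X=Z\cap F$. Since $\beta(n,d,K)\to\infty$ as $d\to\infty$, this proves the result.

*Case 1: $\min_{|x|=r}|f(x)|>r$ for arbitrarily large $r$.* Let $y_0$ have infinitely many preimages. Take such an $r$ so large that $B(r)$ contains $\xi$, $y_0$ and $d$ preimages of $y_0$. By (F1), $N(B(r),y)=N(B(r),y_0)\ge d$ for all $y\in\overline B(r)$. Take $Z=\overline B(r)$.

*Case 2: $\min_{|x|=r}|f(x)|\le r$ for all large $r$.* We adapt the covering argument of [BN, §3]. Put $P=2d+4q$ and $U_j=\{2j<|x|<2j+1\}$ for $1\le j\le P$.

We claim that if $R_k\to\infty$, then neither of the sequences $f(R_kx)$ and $f(R_kx)/R_k$ is normal on any $U_j$. Suppose that a subsequence converges locally uniformly, and put $t=2j+\frac12$. By (T1), the limit takes the value $\infty$ on $\{|x|=t\}$. The maps omit $\infty$, so by Hurwitz's theorem for quasiregular maps the limit is identically $\infty$. Then (T3), applied in a thinner shell, gives along the subsequence
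$$\log\max_{|x|=tR_k}|f(x)|\le C\log\min_{|x|=tR_k}|f(x)|\le C\log(tR_k).$$
This contradicts (T1) and proves the claim.

Now apply (T2) to the two sequences, with $\infty$ as one of the omitted points. For all sufficiently large $R$ and every $j$ we obtain:

1. $f(RU_j)$ meets the infinite set $F$, and hence $RU_j$ meets $F$;
2. the inclusion $R\overline U_i\subset f(RU_j)$ fails for fewer than $q$ indices $i$.

Fix such an $R$. Call $i$ *bad* if the inclusion fails for more than $P/2$ indices $j$, and *good* otherwise. There are at most $qP$ failing pairs, so at most $2q$ indices are bad. For each good $i$, the inclusion therefore holds for at least $P/2-2q=d$ good indices $j$. Take $Z=\bigcup_{i\text{ good}}R\overline U_i$. ∎

*Proof of Theorem D.* By Proposition 6 and (F6), $\overline{O^-(\xi)}$ has positive capacity. So it meets $O^+(U)$, whose complement has capacity zero. As $O^+(U)$ is open and forward invariant, it contains $\xi$. This proves (b) and the inclusion in (a). Equality for $\xi\in J(f)$ follows from (T4).

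Choosing $\xi\in J(f)\setminus E(f)$ now shows that $\mathcal H_\beta(J(f))>0$ for all $\beta$. By (b) and complete invariance,
$$J(f)\setminus E(f)\subset\bigcup_kf^k(J(f)\cap U).$$
Each $f^k$ is locally Hölder continuous, so it maps $\mathcal H_\beta$-null sets to $\mathcal H_\beta$-null sets. Hence $\mathcal H_\beta(J(f)\cap U)>0$ for all $\beta$. Positivity for $\beta+1$ implies infinite measure for $\beta$. This proves (d), and shows that $J(f)$ is perfect.

It remains to show that $J(f^p)=J(f)$. The inclusion $J(f^p)\subset J(f)$ follows from the definition. For the converse, suppose $f(x)\in J(f^p)$, and let $V$ be an open neighbourhood of $x$. By (b) for $f^p$, the set $W=\bigcup_{k\ge1}f^{pk}(f(V))$ has finite complement. By (T1), so does $f^{p-1}(W)$. This set lies in $\bigcup_{k\ge1}f^{pk}(V)$, so $x\in J(f^p)$.

Thus $J(f^p)$ is closed and backward invariant under $f$. By (T4) we can choose $\xi\in J(f^p)\setminus E(f)$. Then (a) gives $J(f)\subset\overline{O^-(\xi)}\subset J(f^p)$. ∎
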